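\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\md}{\bmod}

\begin{document}

\title[The distribution of $\xi(p/q)^n$ modulo one]
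{An entropy threshold and a dimension formula for the distribution of $\xi(p/q)^n$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>q\ge2$ be coprime. We show that every stationary law of entropy $h\ge\log q$ that is compatible with multiplication by $p/q$ is the limit law of $\xi(p/q)^n$ modulo one for a dense set of $\xi$. For every ergodic law, the set of these $\xi$ has Hausdorff dimension $\max\{0,h-\log q\}/\log(p/q)$. As an application to Mahler's problem, the set of $\xi$ for which $\xi(3/2)^n$ lies in a given arc for a density one set of $n$ has positive dimension if and only if the arc is longer than $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

Given a real number $\al>1$, Weyl's theorem says that the sequence $(\xi\al^n)_{n\ge0}$ is uniformly distributed modulo one for almost every $\xi$. A basic problem is to describe the remaining $\xi$: which other distributions occur, and how large is the set of $\xi$ with a given one? When $\al$ is an integer the answer is classical. The possible distributions are the invariant measures of $x\mapsto\al x$ \cite{Pi51}, and the set of generic points of a measure of entropy $h$ has Hausdorff dimension $h/\log\al$ \cite{Eg49,Bo73,PS07}.

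Much less is known when $\al=p/q$ is rational and not an integer. Helson and Kahane \cite{HK65} found uncountably many $\xi$ for which the sequence has no distribution. Pollington \cite{Po79} and de Mathan \cite{dM80} showed that it fails to be dense for a set of $\xi$ of full dimension. Strauch \cite{St97} obtained a functional equation that every limit distribution satisfies (see also \cite{ARS05}), but this does not tell which solutions occur.

A related line of work starts from Mahler's question \cite{Ma68} of whether the fractional parts of $\xi(3/2)^n$ can all lie in $[0,1/2)$ for some $\xi>0$. Flatto, Lagarias and Pollington \cite{FLP95} excluded intervals shorter than $1/3$. In the other direction, there are sequences confined to particular arcs of lengths $57/65$ \cite{Po81}, $19/24$ \cite{Du08} and $2/3$ \cite{AFS08}. Akiyama, Marsault and Sakarovitch \cite{AMS18} bounded from above the dimension of a set defined by restricting the digits in base $p/q$. An account of the subject is given in \cite{Bu12}. To our knowledge, no formula was available for the dimension of the set of $\xi$ with a prescribed non-uniform law.

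Our purpose is to prove such a formula for every rational $\al$ and every ergodic law. The difficulty is that pieces of orbit cannot be glued freely. The sequences $(\xi\al^n)$ fill a single line in a solenoid. On that line, a block of $n$ digits can be used next only if the current integer part lies in one particular class modulo $q^n$. If these classes behaved at random, then a proportion $q^{-n}$ of the $e^{nh}$ typical blocks would be available, and the dimension would be $(h-\log q)/\log\al$. We prove that this prediction is correct.

Roughly, the argument has three steps. First, an entropy formula in the $q$-adic integers shows that the typical blocks occupy as many classes as they can, up to a subexponential factor. This gives the upper bound. Second, once a small density of wrong digits is allowed, most classes contain the expected number of typical blocks. Third, if the blocks are chosen at random without looking ahead, then the classes met along the way are equidistributed, whatever the starting point. Hence the exceptional classes are rarely visited.

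Section 2 sets up the phase space and its coding. The results are stated in Section 3, illustrated in Section 4 and proved in Section 5. Appendix A contains an entropy estimate for orbits confined to an arc.

\section{Preliminaries}

Throughout, $p>q\ge2$ are coprime integers, $\al=p/q$, $\T=\R/\Z$, and $\|\cdot\|$ is the distance to the nearest integer. Logarithms are natural. We write $H$ for Shannon entropy, $I$ for mutual information, $h$ for measure-theoretic entropy and $u^+=\max\{u,0\}$.

\subsection{The phase space}

Let $S$ be the shift on the compact group
$$
X=\{x=(x_n)_{n\ge0}\in\T^{\mathbb N}: px_n=qx_{n+1}\text{ for all }n\},
$$
and let $\cM_S$ be the set of $S$-invariant Borel probability measures. For $\xi\in\R$ the point $\iota(\xi)=(\al^n\xi\md1)_{n\ge0}$ lies in $X$, and $S\iota(\xi)=\iota(\al\xi)$. Put
$$
\cE_n(x)=\frac1n\sum_{j<n}\delta_{S^jx},\qquad \cE_n(\xi)=\cE_n(\iota(\xi)).
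$$
Let $V(\xi)\subset\cM_S$ be the set of accumulation points of $\cE_n(\xi)$, and let
$$
G(\mu)=\{\xi\in\R: V(\xi)=\{\mu\}\}.
$$
Thus $\xi\in G(\mu)$ means that, for every $k$, the vectors $(\al^n\xi,\dots,\al^{n+k}\xi)$ are distributed modulo one according to the corresponding marginal of $\mu$.

We give $X$ the metric $\sum_n2^{-n-1}\|x_n-x'_n\|$ and denote by $\rho\le1$ the associated Kantorovich distance between probability measures. It is jointly convex, and
\begin{equation}\label{eq.mistakes}
\rho(\cE_n(x),\cE_n(x'))\le\frac1n\Big(1+\sum_{j<n}\|x_j-x'_j\|\Big).
\end{equation}

\begin{lemma}\label{l.entropy}
Let $\mu\in\cM_S$.
\begin{enumerate}
\item $h(\mu)=H_\mu(x_0\mid x_1,x_2,\dots)$.
\item If $g:\T\to[0,1]$ is a Borel function with $\sum_{j<p}g(x+j/p)\le1$ for all $x$, then $h(\mu)\le-\int\log g(x_0)\,d\mu$.
\item If $\mu$ is ergodic and $h(\mu)>\log q$, then the law of $x_0$ has no atoms.
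\end{enumerate}
\end{lemma}

\begin{proof}
Partition $X$ according to the position of $x_0$ in arcs shorter than $1/(p+q)$. If two points have the same itinerary, their difference lifts to real numbers $u_n$ with $|u_n|<1/(p+q)$. Then the integers $pu_n-qu_{n+1}$ vanish, so $u_n=\al^nu_0$ and $u_0=0$. Hence $S$ is positively expansive and the partition is a one-sided generator. It separates the $p$ preimages of each point, which gives (1). Item (2) is Gibbs' inequality on each fibre of $S$. A set $\{x_0=z\}$ contains at most $q^n$ itineraries of length $n$, so (3) follows from the Shannon--McMillan--Breiman theorem.
\end{proof}

\subsection{Expansions in base $p/q$}

We use the digits of \cite{AFS08}. Let $A=\{0,\dots,p-1\}$, let $\sigma$ be the shift on $\Sigma=A^{\mathbb N}$, and let $\Z_q=\varprojlim\Z/q^n\Z$. For $a\in\Sigma$ the series $\sum_{k\ge0}a_kq^kp^{-k-1}$ converges both in $\R$ and in $\Z_q$. We denote its real sum by $\tau(a)$ and its $q$-adic sum by $-\psi(a)$. Then $0\le\tau(a)\le B:=(p-1)/(p-q)$, and
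$$
q\tau(\sigma a)=p\tau(a)-a_0,\qquad q\psi(\sigma a)=p\psi(a)+a_0 .
$$
The map $\pi(a)=(\tau(\sigma^na)\md1)_{n\ge0}$ is continuous from $\Sigma$ to $X$ and satisfies $\pi\sigma=S\pi$.

For $w\in\Z^n$ put
$$
D(w)=\sum_{k<n}w_kq^kp^{n-1-k},\qquad \psi_n(w)=-p^{-n}D(w)\in\Z/q^n\Z .
$$
Both maps are additive. The map $D$ is injective on $A^n$, as one sees by reducing modulo $p$ and inducting, and $0\le D<Bp^n$ there. The map $\psi_n$ is a bijection from $\{0,\dots,q-1\}^n$ onto $\Z/q^n\Z$, as one sees by looking at the first letter where two words differ. Writing $a_{[k,l)}=(a_k,\dots,a_{l-1})$, we have
\begin{equation}\label{eq.split}
\psi(a)=-p^{-n}D(a_{[0,n)})+\al^{-n}\psi(\sigma^na).
\end{equation}
In particular $\psi(a)\md q^n=\psi_n(a_{[0,n)})$, and we also regard $\psi_n$ as a function on $\Sigma$.

\begin{lemma}\label{l.coding}
The map $\pi$ is onto and at most $(B+1)$-to-one. Every $\xi\in\R$ can be written as $\xi=y+\tau(a)$ with $y\in\Z$, $\psi(a)=y$ and $\pi(a)=\iota(\xi)$.
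\end{lemma}

\begin{proof}
Let $x\in X$. If $u_{n+1}\in[0,B]$ lifts $x_{n+1}$, there is a unique $a_n\in A$ such that $u_n=(qu_{n+1}+a_n)/p$ lifts $x_n$, and $u_n\in[0,B]$. Start this recursion from a lift of $x_N$ in $[0,1)$ and let $N\to\infty$ along a subsequence. This gives a point of $\pi^{-1}(x)$. The recursion also shows that $a_{[0,N)}$ is determined by $x$ and by $\tau(\sigma^Na)$, which has at most $B+1$ possible values. This bounds the fibres.

If $\pi(a)=\iota(\xi)$, the numbers $y_n=\al^n\xi-\tau(\sigma^na)$ are integers and $qy_{n+1}=py_n+a_n$. Hence $y_0=-p^{-n}D(a_{[0,n)})+\al^{-n}y_n$, which tends to $\psi(a)$ in $\Z_q$.
\end{proof}

Finite-to-one factor maps preserve the entropy of every invariant measure \cite{LW77}. Hence each $\mu\in\cM_S$ is the image of a $\sigma$-invariant measure with the same entropy, and the largest entropy in $\cM_S$ is $\log p$. For an invariant measure $\mu$ on $X$ or on $\Sigma$, with ergodic components $\mu_e$, we set
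$$
\Gamma(\mu)=\int\big(h(\mu_e)-\log q\big)^+\,d\mu(e).
$$
Then $\Gamma(\pi_*\nu)=\Gamma(\nu)$ for every $\sigma$-invariant $\nu$.

\subsection{Three standard facts}

We shall use the following results.
\begin{itemize}
\item[(F1)] Every invariant measure $\nu$ on a full shift is a weak$^*$ limit of ergodic measures whose entropies tend to $h(\nu)$ \cite{EKW94}.
\item[(F2)] If a subset of $\{0,\dots,q-1\}^L$ has density at least $e^{-2\delta L}$, then the words at Hamming distance more than $2\sqrt\delta L$ from it have density at most $e^{-2\delta L}$. This is the blowing-up lemma \cite{Mar86}. It follows by applying the bounded differences inequality \cite{McD89} to both tails of the distance to the subset.
\item[(F3)] Let $J\subset\T$ be closed and $\delta>0$. For each $n$ let $F_n\subset X$ be an $(n,\delta)$-separated set of points with $x_0,\dots,x_{n-1}\in J$. Then some $\mu\in\cM_S$ satisfies $\mu(x_0\in J)=1$ and $h(\mu)\ge\limsup\frac1n\log\#F_n$. This is the construction in the proof of \cite[Theorem 8.6]{Wa82}.
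\end{itemize}

\section{Statement of the results}

The first result says that the $q$-adic sum of an ergodic sequence of digits loses no entropy unless it has to.

\begin{mainproposition}\label{p.formula}
For every ergodic measure $\nu$ on $\Sigma$,
$$
\lim_{n\to\infty}\frac1nH_\nu(\psi_n)=\min\{h(\nu),\log q\}.
$$
\end{mainproposition}

This is a $q$-adic counterpart of theorems on the real line, due to Hochman \cite{Ho14} for self-similar measures and to Jordan and Rapaport \cite{JR21} for projections of ergodic measures. Our proof follows Hochman's scheme of splitting the sum in two and examining it scale by scale (see also \cite{HS12}). His inverse theorem is replaced by invariance under a finite subgroup, a mechanism that also appears in \cite{LMP99}.

Let $\nu$ be any invariant measure on $\Sigma$. Since $H_\nu(\psi_n)$ is concave in $\nu$ and $h(\nu)=\int h(\nu_e)\,d\nu(e)$, the proposition gives
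\begin{equation}\label{eq.nonergodic}
\begin{gathered}
\liminf_{n\to\infty}\frac1nH_\nu(\psi_n)\ge\int\min\{h(\nu_e),\log q\}\,d\nu(e),\\
\limsup_{n\to\infty}\frac1nH_\nu(a_{[0,n)}\mid\psi_n)\le\Gamma(\nu).
\end{gathered}
\end{equation}

\subsubsection*{Dimension of the sets of generic points}

Our main result is the following.

\begin{maintheorem}\label{t.generic}
Let $\al=p/q$ with $p>q\ge2$ coprime, and let $\Lambda\subset\R$ be a non-degenerate interval.
\begin{enumerate}
\item For every $t\ge0$, the set of $\xi$ such that $\Gamma(\mu)\le t$ for some $\mu\in V(\xi)$ has Hausdorff dimension at most $t/\log\al$.
\item If $\mu\in\cM_S$ and $h(\mu)\ge\log q$, then $G(\mu)\cap\Lambda$ is uncountable and has Hausdorff dimension at least $(h(\mu)-\log q)/\log\al$.
\end{enumerate}
In particular, for every ergodic $\mu\in\cM_S$,
$$
\dim_H\big(G(\mu)\cap\Lambda\big)=\frac{(h(\mu)-\log q)^+}{\log(p/q)} .
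$$
\end{maintheorem}

Item (1) is a slicing bound of the kind proved by Shmerkin \cite{Sh19} and Wu \cite{Wu19} for Furstenberg's intersection conjecture. In item (2), the idea of gluing orbit segments with a small density of errors comes from Pfister and Sullivan \cite{PS07}. Their hypothesis that any segments can be glued is not available here.

We now turn to the distribution of the sequence on the circle. For a Borel probability measure $\lambda$ on $\T$, let $\cD(\lambda)$ be the set of $\xi$ such that $(\al^n\xi)$ has distribution $\lambda$ modulo one. If $\cD(\lambda)$ is not empty, then
\begin{equation}\label{eq.Strauch}
p_*\lambda=q_*\lambda,
\end{equation}
where $p_*$ and $q_*$ denote the images under multiplication by $p$ and by $q$. This is Strauch's equation. Let $g_\lambda(x)$ be the conditional probability of $x$ given $px$ under $\lambda$. We fix a Borel version with $\sum_{j<p}g_\lambda(x+j/p)=1$ for all $x$, and put
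$$
\cH(\lambda)=-\int\log g_\lambda\,d\lambda .
$$

\begin{maintheorem}\label{t.distribution}
Suppose that $\lambda$ satisfies \eqref{eq.Strauch} and that $\cH(\lambda)\ge\log q$. Then $\cD(\lambda)$ is dense in $\R$ and
$$
\dim_H\cD(\lambda)\ge\frac{\cH(\lambda)-\log q}{\log\al}.
$$
Equality holds if $g_\lambda\le1/q$ at $\lambda$-almost every point.
\end{maintheorem}

Finally we consider Mahler's problem when a set of exceptional times of density zero is allowed. For an arc $J\subset\T$ of length $|J|$, let $\cZ(J)$ be the set of $\xi$ such that $\al^n\xi\md1\in J$ for a set of $n$ of density one. Let $h(J)$ be the supremum of the entropies of the ergodic measures with $\mu(x_0\in\overline J)=1$, and $h(J)=0$ if there are none.

\begin{maincorollary}\label{c.arcs}
For every arc $J$ we have $\dim_H\cZ(J)=(h(J)-\log q)^+/\log\al$. Moreover:
\begin{enumerate}
\item if $|J|\le q/p$, then $\dim_H\cZ(J)=0$;
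\item if $|J|=j/p$ for an integer $q\le j\le p$, then $\dim_H\cZ(J)=\log(j/q)/\log\al$;
\item if $p<q^2$ and $|J|>q/p$, then $\dim_H\cZ(J)>0$.
\end{enumerate}
\end{maincorollary}

Two limits of these results should be noted. First, below the threshold we prove that the sets have dimension zero, and not that they are empty. In particular Mahler's original question is not decided. Second, the two bounds in Theorem~\ref{t.generic} agree when almost all ergodic components of $\mu$ have entropy on the same side of $\log q$. For the other non-ergodic measures we do not determine the dimension.

\section{Examples and applications}

Our first example shows that, near Lebesgue measure, Strauch's equation is the only obstruction.

\begin{example}\label{ex.density}
Let $\lambda=f\,dx$ satisfy \eqref{eq.Strauch} and put $\bar f(x)=\frac1p\sum_{j<p}f(x+j/p)$. Then $g_\lambda=f/(p\bar f)$. If $\int f\log f$ is finite, we get
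$$
\cH(\lambda)=\log p-\int f\log f+\int\bar f\log\bar f\ \ge\ \log p-\int f\log f .
$$
Hence every solution with $\int f\log f\le\log\al$ is the distribution of $(\al^n\xi)$ for a dense set of $\xi$. If $f\le\al\bar f$, for instance if $\sup f\le\al\inf f$, then
$$
\dim_H\cD(\lambda)=1-\frac{\int f\log f-\int\bar f\log\bar f}{\log\al}.
$$
\end{example}

\begin{example}
Take $\al=3/2$ and $f(x)=1+c\cos2\pi x$ with $0\le c\le1$. Both sides of \eqref{eq.Strauch} equal Lebesgue measure, and $\bar f=1$. With $s=\sqrt{1-c^2}$,
$$
\int f\log f=1-s+\log\frac{1+s}2\le1-\log2<\log\frac32 .
$$
So each of these densities is the limit density of $\xi(3/2)^n$ modulo one for a set of $\xi$ of positive dimension. For $c\le1/2$ the dimension is exactly $1-\int f\log f/\log(3/2)$. At $c=1/2$ it equals $0.840\ldots$
\end{example}

The next example concerns level sets of averages, for which non-ergodic limit measures have to be taken into account.

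\begin{example}
Let $\varphi:X\to\R$ be continuous with $\max\varphi-\min\varphi\le\log\al$. Let $P$ be its topological pressure and $\mu_\varphi$ an equilibrium state, which exists because $S$ is positively expansive. Then $P\ge\log p+\min\varphi\ge\log q+\max\varphi$. It follows that $h(\mu_\varphi)\ge\log q$, and that every ergodic $\mu$ satisfies
$$
(h(\mu)-\log q)^+\le P-\log q-\int\varphi\,d\mu .
$$
Integrating over ergodic components, we get $\Gamma(\mu)\le h(\mu_\varphi)-\log q$ whenever $\int\varphi\,d\mu=\int\varphi\,d\mu_\varphi$. By Theorem~\ref{t.generic}, the set of $\xi$ with $\frac1n\sum_{j<n}\varphi(\iota(\al^j\xi))\to\int\varphi\,d\mu_\varphi$ has dimension exactly $(h(\mu_\varphi)-\log q)/\log\al$.
\end{example}

We finish with the threshold in Corollary~\ref{c.arcs}.

\begin{example}
For $\al=3/2$ we have $p<q^2$. So, wherever the arc $J$ is placed, $\cZ(J)$ has positive dimension if and only if $|J|>2/3$.

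The hypothesis $p<q^2$ cannot be dropped. Suppose that $p>q^2$. Since $q/\al<1$, we can choose $\beta\in\R$ and a small $\eta>0$ such that the intervals $[\beta,\beta+\eta]$ and $[\beta/\al,(\beta+q+\eta)/\al]$ are disjoint modulo one. Let $J=[\beta/p,(\beta+q+\eta)/p]$. If $x_1\in J$, then $qx_1$ lies in the second interval and hence not in the first. So the equation $px_0=qx_1$ has only $q$ solutions $x_0\in J$. By Lemma~\ref{l.entropy}(1), $h(J)\le\log q$. Thus $\dim_H\cZ(J)=0$ although $|J|>q/p$.
\end{example}

\section{Proof of the main results}

\subsection{Proof of Proposition~\ref{p.formula}}

Extend $\nu$ to a stationary ergodic sequence $(a_k)_{k\in\Z}$. Write $h=h(\nu)$ and $U_k=\psi(a_k,a_{k+1},\dots)$. Put
$$
\Delta(m)=H(a_{[0,m)})-mh=I\big(a_{[0,m)};(a_j)_{j<0}\big)=o(m).
$$
A function of $a_{[k,k+m)}$ has mutual information at most $\Delta(m)$ with any function of $(a_j)_{j<k}$.

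Call a divisor $b$ of $q$ \emph{unitary} if $\gcd(b,q/b)=1$. For such $b$, the number $\al^{-1}$ is $b$ times a unit in $\Z_b$. By \eqref{eq.split}, $U_0\md b^k$ is a function of $a_{[0,k)}$, and
\begin{equation}\label{eq.determine}
\text{given $a_{[0,k)}$, the variables $U_0\md b^{k+m}$ and $U_k\md b^m$ determine each other.}
\end{equation}
Let $H^b_m=H(U_0\md b^m)$. Let $\phi^b_m$ be the entropy of the conditional law of $U_0\md b^m$ given $\cF^-=\sigma(a_j:j<0)$. This is a bounded random variable, and $H^b_m-\Delta(m)\le\E\phi^b_m\le H^b_m$.

\begin{lemma}\label{l.uniform}
The limit $s_b=\lim_mH^b_m/m$ exists, and $\E(s_b-\phi^b_m/m)^+\to0$.
\end{lemma}

\begin{proof}
We omit $b$ from the notation. Fix $0\le j<m\le n$. Under the conditional law given $\cF^-$, apply the chain rule at the scales $k=j,j+m,\dots$. In the term of scale $k$, condition further on $a_{[0,k)}$ and use \eqref{eq.determine}. This shows that $\phi_n$ is at least the sum of $\E[\phi_m\circ\sigma^k\mid\cF^-]$ over those $k\le n-m$ that are congruent to $j$ modulo $m$. Averaging over $j$, we get
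$$
\frac{\phi_n}n\ge\frac1m\,\E\Big[\frac1n\sum_{k=0}^{n-m}\phi_m\circ\sigma^k\ \Big|\ \cF^-\Big].
$$
By the ergodic theorem, the right side tends in $L^1$ to $\E\phi_m/m\ge(H_m-\Delta(m))/m$. Taking expectations gives $\liminf H_n/n\ge(H_m-\Delta(m))/m$ for every $m$, so the limit $s$ exists. Also $\limsup_n\E(s-\phi_n/n)^+\le(s-\E\phi_m/m)^+$, which tends to zero with $1/m$.
\end{proof}

For a prime $\ell$ dividing $b$, let $b_\ell$ be the largest power of $\ell$ that divides $b$.

\begin{lemma}\label{l.inverse}
If $b\ge2$ is a unitary divisor of $q$ and $s_b<h$, then there is a prime $\ell\mid b$ such that $s_b=s_{b/b_\ell}+\log b_\ell$.
\end{lemma}

\begin{proof}
We work in $\Z_b$ and write $s=s_b$, $H_k=H^b_k$ and $U=U_0$. Fix an integer $C\ge2$ with $b^C\ge Bp$. Fix also $m\ge1$, and let $n\to\infty$. By \eqref{eq.split},
$$
U=Y+Z,\qquad Y=-p^{-n}D(a_{[0,n)}),\qquad Z=\al^{-n}U_n .
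$$
For $z\in\Z_b$ let $[z]_k\in\{0,\dots,b^k-1\}$ be its residue modulo $b^k$, and let
$$
z^{(k)}=b^{-k}(z-[z]_k)\md b^m
$$
be the block of the next $m$ digits. For $n\le k<Cn$, let $\cF_k$ be generated by $[Y]_k$ and $[Z]_k$, or equivalently by $[Y]_k$ and $[U]_k$. It is contained in $\sigma(a_{[0,k)})$.

\smallskip
\noindent\emph{Step 1: four estimates.} With sums over $n\le k<Cn$, we claim that
\begin{align}
\sum_kH(Y^{(k)}\md b\mid\cF_k)&\ge(h-s)n-o(n),\label{eq.a}\\
\sum_kI(Y^{(k)};Z^{(k)}\mid\cF_k)&=o(n),\label{eq.b}\\
\sum_kI(Y^{(k)};Y^{(k)}+Z^{(k)}\mid\cF_k)&=o(n),\label{eq.c}\\
\sum_kH(Z^{(k)}\mid\cF_k)&\le ms(C-1)n+o(n).\label{eq.d}
\end{align}

The sum in \eqref{eq.a} is at least
$$
H([Y]_{Cn}\mid[Y]_n,[Z]_{Cn})\ge H([Y]_{Cn})-H([Y]_n)-\Delta((C-1)n).
$$
Since $0\le D(a_{[0,n)})<b^{Cn}$, the residue $[Y]_{Cn}$ determines $a_{[0,n)}$, so its entropy is at least $nh$. Also $[Y]_n=[U]_n$ has entropy $sn+o(n)$. This proves \eqref{eq.a}.

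The sequence $i_k=I([Y]_k;[Z]_k)$ is non-decreasing. By the chain rule, the $k$-th term of \eqref{eq.b} is at most $i_{k+m}-i_k$. So the sum is at most $m\,i_{Cn+m}\le m\Delta((C-1)n+m)=o(n)$.

Given $\cF_k$, the variables $Y^{(k)}+Z^{(k)}$ and $[U]_{k+m}$ determine each other. Hence the $k$-th term of \eqref{eq.c} is at most
$$
H([U]_{k+m}\mid[U]_k)-H([U]_{k+m}\mid Y,[U]_k)=j_{k+m}-j_k,
$$
where $j_k=I(Y;[U]_k)$ is non-decreasing. So the sum is at most $m(j_{Cn+m}-j_n)$. We have $j_n=H_n=sn+o(n)$. By \eqref{eq.determine},
$$
j_{Cn+m}\le H_{Cn+m}-H_{(C-1)n+m}+\Delta((C-1)n+m)=sn+o(n).
$$
This proves \eqref{eq.c}.

Finally, the $k$-th term of \eqref{eq.d} is at most $H([Z]_{k+m}\mid[Z]_k)=H_{k-n+m}-H_{k-n}$. So the sum is at most $mH_{(C-1)n+m}$, and \eqref{eq.d} follows.

\smallskip
\noindent\emph{Step 2: a lower bound for the local entropies.} Let $b'$ be a unitary divisor of $b$. Given $a_{[0,k)}$, the variable $Z^{(k)}$ is a constant plus a fixed unit times $U_k\md b^m$. By concavity of entropy, the conditional law of $Z^{(k)}\md b'^m$ given $\cF_k$ therefore has entropy $A^{b'}_k\ge\E[\phi^{b'}_m\circ\sigma^k\mid\cF_k]$. By Jensen's inequality and Lemma~\ref{l.uniform},
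\begin{equation}\label{eq.e}
\E(ms_{b'}-A_k^{b'})^+\le m\vep_m ,
\end{equation}
where $\vep_m\to0$ does not depend on $n$, $k$ or $b'$.

\smallskip
\noindent\emph{Step 3: passage to the limit.} Choose $k$ uniformly in $[n,Cn)$, and consider the conditional law of $(Y^{(k)},Z^{(k)})$ given $\cF_k$. This is a random point in the simplex of probability measures on $(\Z/b^m\Z)^2$. Along a subsequence of $n$ it converges in distribution to a random measure $\theta$, with marginals $\theta_1$ and $\theta_2$. All the entropies above are continuous functions on the simplex, so the estimates pass to the limit.

By \eqref{eq.b}, almost surely $\theta=\theta_1\times\theta_2$. By \eqref{eq.c}, the sum of the two coordinates is almost surely independent of the first one under $\theta$. Hence $\theta_2$ is invariant under translation by $y-y'$ for all $y,y'$ in the support of $\theta_1$.

By \eqref{eq.a}, with probability at least $(h-s)/((C-1)\log b)$ this support contains two points that are not congruent modulo $b$. So there are a constant $c>0$, independent of $m$, and a prime $\ell\mid b$ such that, with probability at least $c$, the measure $\theta_2$ is invariant under an element that is not divisible by $b_\ell$. Put $b'=b/b_\ell$. The $\ell$-primary part of the subgroup generated by that element has order at least $b_\ell^{m-1}$ and vanishes modulo $b'^m$. Therefore, with probability at least $c$,
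\begin{equation}\label{eq.saturated}
H(\theta_2)\ge H(\theta_2\md b'^m)+(m-1)\log b_\ell .
\end{equation}

On the other hand, \eqref{eq.d} gives $\E H(\theta_2)\le ms$. Together with \eqref{eq.e} for the divisor $b$, this yields $\E(H(\theta_2)-ms)^+\le m\vep_m$. By \eqref{eq.e} for $b'$, we also have $\E(ms_{b'}-H(\theta_2\md b'^m))^+\le m\vep_m$. Integrating \eqref{eq.saturated} over the event where it holds, we obtain
$$
(m-1)\log b_\ell\le m(s-s_{b'})+2m\vep_m/c .
$$
Let $m\to\infty$ along a subsequence on which $\ell$ is constant. We get $s\ge s_{b'}+\log b_\ell$. The reverse inequality follows from the Chinese remainder theorem.
\end{proof}

We can now prove that $s_b=\min\{h,\log b\}$, by induction on the number of primes dividing the unitary divisor $b$. The case $b=1$ and the inequality $s_b\le\min\{h,\log b\}$ are clear. Suppose that $b\ge2$ and $s_b<h$, and take $\ell$ from Lemma~\ref{l.inverse}. Then $s_{b/b_\ell}<h$, so $s_{b/b_\ell}=\log(b/b_\ell)$ by induction. Hence $s_b=\log b$. The case $b=q$ is Proposition~\ref{p.formula}. \qed

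\subsection{Proof of Theorem~\ref{t.generic}(1)}

Fix $t'>t$. For a probability vector $P$ on $A^m$, let $F(P)=H_P(w\mid\psi_m(w))$. This function is continuous and concave.

Let $\xi$ belong to the set in question, and write $\xi=y+\tau(a)$ as in Lemma~\ref{l.coding}. The empirical measures of $a$ accumulate at an invariant measure $\nu$ with $\Gamma(\nu)\le t$. By \eqref{eq.nonergodic} there is $m$ with $H_\nu(a_{[0,m)}\mid\psi_m)<mt'$. For $0\le r<m$, let $P_{r,K}$ be the empirical distribution of the $K$ consecutive disjoint blocks of length $m$ of $a$ that start at position $r$. Along a subsequence of $K$, the average of $P_{r,K}$ over $r$ tends to the $m$-block distribution of $\nu$. By concavity, there is $r$ such that $F(P_{r,K})<mt'$ for infinitely many $K$.

Now fix $y$, $m$, $r$ and $K$. We count the words of length $r+Km$ that begin a sequence in $\psi^{-1}(y)$ and satisfy $F(P_{r,K})<mt'$. There are at most $p^m$ choices for the first $r$ letters and at most $(K+1)^{p^m}$ choices for $P=P_{r,K}$. Fix these, and give the sequence of blocks $w^1,\dots,w^K$ the weight $\prod_iP(w^i\mid\psi_m(w^i))$, where undefined factors are taken to be zero. By \eqref{eq.split}, the value $\psi_m(w^i)$ is determined by $y$ and the preceding letters. So the weights add up to at most one. Each word that we are counting has weight $e^{-KF(P)}>e^{-Kmt'}$. Hence the number of words is at most
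$$
p^m(K+1)^{p^m}e^{Kmt'} .
$$

Each word confines $\xi$ to an interval of length $B\al^{-Km}$. The set of $\xi$ covered for infinitely many $K$ thus has dimension at most $t'/\log\al$. Taking the countable union over $y$, $m$ and $r$, and letting $t'\downarrow t$, we finish the proof. \qed

\subsection{Proof of Theorem~\ref{t.generic}(2)}

An \emph{$N$-interval} is an interval $\al^{-N}[n,n+1]$ with $n\in\Z$. We call it \emph{$\vep$-typical} for $\mu$ if $\rho(\cE_N(\xi),\mu)<\vep$ at all of its points. For an integer $y$, the $N$-intervals contained in $[y,y+1]$ are
$$
\Lambda_N(y,d)=\Big[y+\frac d{p^N},\ y+\frac{d+q^N}{p^N}\Big],
$$
where $d$ is an integer with $0\le d\le p^N-q^N$ and $p^Ny+d\equiv0\pmod{q^N}$. We call such a $d$ an \emph{$N$-digit} for the class of $y$ modulo $q^N$.

The proof is divided into three lemmas. The first one shows that most unit intervals contain the expected number of typical subintervals.

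\begin{lemma}\label{l.most}
Let $\mu\in\cM_S$ and $0<\vep<\gamma:=h(\mu)-\log q$. For every large $N$, at least $(1-\vep)q^N$ classes $v\in\Z/q^N\Z$ have the following property. There is a set $W_v$ of at least $e^{N(\gamma-\vep)}$ $N$-digits for $v$ such that $\Lambda_N(y,d)$ is $\vep$-typical for $\mu$ whenever $y\equiv v$ and $d\in W_v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.coding} and (F1), there is an ergodic $\nu$ on $\Sigma$ with $\rho(\pi_*\nu,\mu)<\vep/4$ and $h(\nu)>h(\mu)-\vep/4>\log q$. Fix $\delta>0$ with $2\delta<\vep/4$ and $2q\sqrt\delta<\vep/4$. Put $R=p+q$, fix $r$ with $\al^r\ge2R+2$, and write $N=L+r$.

Call $w\in A^L$ \emph{regular} if $\nu[w]\le e^{-L(h(\nu)-\delta)}$ and some $a\in[w]$ satisfies $\rho(\cE_L(\pi a),\mu)<\vep/2$. By the Birkhoff and Shannon--McMillan--Breiman theorems, the measure of the union of the regular cylinders tends to one.

Let $\theta$ be the law of $\psi_L$ under $\nu$, and let $f=\log(q^L\theta(\psi_L))$. By Proposition~\ref{p.formula}, $\E f=o(L)$. Moreover $\nu(f<-u)\le e^{-u}$ for all $u\ge0$, so $\E|f|=o(L)$. Let $G_L$ be the set of classes $v'$ modulo $q^L$ such that $e^{-\delta L}\le q^L\theta(v')\le e^{\delta L}$ and regular words carry at least half of the measure of $\{\psi_L=v'\}$. Then $\theta(G_L)\to1$. Hence, for large $L$, we have $\#G_L\ge q^Le^{-2\delta L}$, and each $v'\in G_L$ is the image under $\psi_L$ of at least
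\begin{equation}\label{eq.count}
\tfrac12\,e^{L(h(\nu)-\log q-2\delta)}\ge e^{N(\gamma-\vep)}
\end{equation}
regular words.

Identify $\Z/q^L\Z$ with $\{0,\dots,q-1\}^L$ through $\psi_L$ and apply (F2). All but a proportion $e^{-2\delta L}\le\vep$ of the classes modulo $q^L$ can be written as
\begin{equation}\label{eq.corrected}
v'+\psi_L(e),\qquad v'\in G_L,\quad e\in\Z^L,\quad|e_k|<q,\quad\#\{k:e_k\ne0\}\le2\sqrt\delta L .
\end{equation}
Fix one such representation for each of these classes.

For $y\in\Z$ put $z=\lceil\al^ry\rceil+R$. Adding $q^r$ to $y$ adds $p^r$ to $z$. So $z\md q^L$ depends only on $y\md q^N$, and it is uniformly distributed when $y\md q^N$ is. Suppose that $z\md q^L$ has the form \eqref{eq.corrected}. For a regular word $w$ with $\psi_L(w)=v'$, set
$$
\zeta=z+p^{-L}D(w+e).
$$
Since $z\equiv\psi_L(w+e)$, we have $\zeta\in\al^{-L}\Z$. Also $|\zeta-z|\le R$. By the choice of $r$, the $N$-interval $\al^{-r}[\zeta,\zeta+\al^{-L}]$ is contained in $[y,y+1]$. Its digit is
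$$
d=p^L(q^rz-p^ry)+q^rD(w+e).
$$
This depends only on $y\md q^N$ and on $w$, and it is injective in $w$. By \eqref{eq.count} we obtain enough digits.

It remains to check that these intervals are typical. For $j\le L$ we have $z\equiv\psi_j((w+e)_{[0,j)})\pmod{q^j}$, and therefore
$$
\al^j\zeta\equiv\frac1p\sum_{k=j}^{L-1}(w_k+e_k)\al^{j-k}\pmod1 .
$$
Take $a\in[w]$ as in the definition of a regular word. For every $\zeta'\in[\zeta,\zeta+\al^{-L}]$,
$$
\sum_{j<L}\|\al^j\zeta'-\tau(\sigma^ja)\|\le\frac1{p-q}\sum_k|e_k|+\frac{B+1}{\al-1}\le2q\sqrt\delta L+O(1).
$$
By \eqref{eq.mistakes}, $\rho(\cE_L(\zeta'),\mu)\le3\vep/4+O(1/L)$. Finally, $\cE_N(\al^{-r}\zeta')$ is within $r/N$ of $\cE_L(\zeta')$. This proves the lemma.
\end{proof}

The second lemma is what allows us to stay away from the exceptional classes.

\begin{lemma}\label{l.chain}
Let $P>Q\ge2$ be coprime. For each $v\in\Z/Q\Z$ let $W_v$ be a set of at least two integers $d\in[0,P)$ with $Pv+d\equiv0\pmod Q$. Consider the Markov chain on $\Z$ given by
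$$
y_{k+1}=(Py_k+d_k)/Q,\qquad d_k\text{ uniformly distributed in }W_{y_k\md Q}.
$$
Then, for every $v$, the average $\frac1K\sum_{k<K}\mathbb P(y_k\equiv v\md Q)$ tends to $1/Q$ as $K\to\infty$, uniformly in $y_0\in\Z$.
\end{lemma}

\begin{proof}
In this proof, $\Sigma$, $\psi_m$ and $\Gamma$ refer to the pair $(P,Q)$. The sets $W_v$ are disjoint. Put $\kappa(d)=1/\#W_v$ if $d\in W_v$, and $\kappa(d)=0$ if $d$ lies in none of them. For a word $w$ of length $m$, put $\kappa(w)=\prod_i\kappa(w_i)\le2^{-m}$. Given $y_k$, the probability that the next $m$ digits form $w$ equals $\kappa(w)$ if $y_k\equiv\psi_m(w)\pmod{Q^m}$, and it is zero otherwise.

Take any sequence of starting points and of times $K\to\infty$. Let $\nu$ be an accumulation point of the averages over $k<K$ of the laws of $(d_k,d_{k+1},\dots)$. Then $\nu$ is invariant. Since $\psi_1(d_k)\equiv y_k$, it suffices to prove that $\psi_1$ is uniformly distributed under $\nu$. Let $\theta_m$ be the law of $\psi_m$ under $\nu$. By the previous paragraph,
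\begin{equation}\label{eq.product}
\nu[w]=\theta_m(\psi_m(w))\,\kappa(w)\qquad\text{for every word $w$ of length $m$.}
\end{equation}

We claim that almost every ergodic component of $\nu$ has entropy greater than $\log Q$. Otherwise there is an invariant set $E$ of positive measure such that $\nu'=\nu(\cdot\mid E)$ has $\Gamma(\nu')=0$. Using $\nu'\le\nu/\nu(E)$, then \eqref{eq.product} and Gibbs' inequality, we get
$$
H_{\nu'}(a_{[0,m)})\ge\log\nu(E)-\sum_w\nu'[w]\log\nu[w]\ge\log\nu(E)+H_{\nu'}(\psi_m)+m\log2 .
$$
This contradicts the second inequality in \eqref{eq.nonergodic}, and the claim follows. By the first inequality in \eqref{eq.nonergodic}, $H_\nu(\psi_m)/m\to\log Q$.

Let $c=-\int\log\kappa(a_0)\,d\nu$. By \eqref{eq.product} and invariance, $H_\nu(a_{[0,m)})=H_\nu(\psi_m)+mc$ for all $m$. Consequently
$$
H_\nu(\psi_m)\le m\big(H_\nu(a_0)-c\big)=mH_\nu(\psi_1).
$$
Thus $H_\nu(\psi_1)=\log Q$, so $\psi_1$ is uniformly distributed.
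\end{proof}

Combining the two lemmas, we pass from most unit intervals to all of them.

\begin{lemma}\label{l.all}
Let $\mu\in\cM_S$ and $0<\vep<\gamma:=h(\mu)-\log q$. There is $N\ge1$ such that every interval $[y,y+1]$, $y\in\Z$, contains at least $e^{N(\gamma-\vep)}$ $N$-intervals that are $\vep$-typical for $\mu$.
\end{lemma}

\begin{proof}
Choose $0<\eta<\min\{\vep/5,1/4\}$ with $(1-4\eta)(\gamma-\eta)>\gamma-\vep$. Apply Lemma~\ref{l.most} with $\eta$ in place of $\vep$, and with a length $L$ so large that $e^{L(\gamma-\eta)}\ge2$ and $\al^L\ge3$. Call a class modulo $q^L$ \emph{good} if that lemma provides a set $W_v$ for it. For the other classes let $W_v$ be the set of all $L$-digits for $v$, which has at least two elements.

Run the chain of Lemma~\ref{l.chain} with $(P,Q)=(p^L,q^L)$ and $y_0=y$. If $K$ is large, independently of $y$, the expected number of $k<K$ for which the class of $y_k$ is not good is at most $2\eta K$. So with probability at least $1/2$ there are at most $4\eta K$ such $k$. Each path with this property has probability at most $e^{-(1-4\eta)KL(\gamma-\eta)}$. Hence, for $K$ large and $N=KL$, there are at least $e^{N(\gamma-\vep)}$ such paths.

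Along a path the intervals $\al^{-kL}[y_k,y_k+1]$ are nested, and different paths end in different $N$-intervals. If $\xi$ lies in the last interval, then $\al^{kL}\xi\in\Lambda_L(y_k,d_k)$ for all $k<K$. Since $\cE_N(\xi)$ is the average of the measures $\cE_L(\al^{kL}\xi)$, we get $\rho(\cE_N(\xi),\mu)\le5\eta<\vep$.
\end{proof}

We now complete the proof of Theorem~\ref{t.generic}(2). Let $\gamma=h(\mu)-\log q\ge0$. Take $\mu_*\in\cM_S$ of entropy $\log p$ and put $\mu_i=(1-1/i)\mu+\mu_*/i$. Then $\gamma_i=h(\mu_i)-\log q$ is positive and at least $\gamma$. Choose $0<\vep_i<\min\{\gamma_i,1/i\}$. Let $N_i$ be given by Lemma~\ref{l.all} for $\mu_i$ and $\vep_i$, and put $M_i=\lceil e^{N_i(\gamma_i-\vep_i)}\rceil\ge2$.

Start from a $T_0$-interval contained in $\Lambda$. Stage $i$ of the construction consists of $iN_{i+1}$ steps. In a step of stage $i$, we replace each current $T$-interval $\al^{-T}[y,y+1]$ by the images under $\al^{-T}$ of $M_i$ of the $N_i$-intervals in $[y,y+1]$ that are $\vep_i$-typical for $\mu_i$. These images are $(T+N_i)$-intervals. Let $T_k$ be the level reached after $k$ steps. The lengths of the stages ensure that $T_{k+1}/T_k\to1$.

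Let $\xi$ belong to the limit set, which is uncountable. Then $\cE_{T_k}(\xi)$ is a convex combination of $\cE_{T_0}(\xi)$ and of the empirical measures of the successive steps. For a step of stage $i$, this measure is within $2/i$ of $\mu$. Hence $\cE_{T_k}(\xi)\to\mu$. Since $T_{k+1}/T_k\to1$, we conclude that $\xi\in G(\mu)$.

Distribute a unit mass equally at every step. Each interval of level $T_k$ receives mass at most $e^{-T_k(\gamma-o(1))}$. A ball of radius $u\in[\al^{-T_{k+1}},\al^{-T_k})$ meets at most three of these intervals, so its mass is at most $3u^{\gamma/\log\al-o(1)}$. By the mass distribution principle, the limit set has dimension at least $\gamma/\log\al$.

The formula for ergodic $\mu$ follows from items (1) and (2), because then $\Gamma(\mu)=(h(\mu)-\log q)^+$. \qed

\subsection{Proof of Theorem~\ref{t.distribution}}

Consider the backward Markov chain in which, given $x_{n+1}$, the point $x_n$ is chosen among the $p$ solutions of $px_n=qx_{n+1}$ with probabilities $g_\lambda(x_n)$. If $x_{n+1}$ has law $\lambda$, then $qx_{n+1}$ has law $q_*\lambda=p_*\lambda$, so $x_n$ has law $\lambda$. This defines a measure $\mu\in\cM_S$ with marginal $\lambda$. By Lemma~\ref{l.entropy}(1), $h(\mu)=\cH(\lambda)$. Since $G(\mu)\subset\cD(\lambda)$, Theorem~\ref{t.generic}(2) gives the density and the lower bound.

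Suppose now that $g_\lambda\le1/q$ almost everywhere. Let $\xi\in\cD(\lambda)$ and $\mu'\in V(\xi)$. Then $\mu'$ has marginal $\lambda$, so $g_\lambda(x_0)\le1/q$ almost everywhere for almost every ergodic component $\mu'_e$. By Lemma~\ref{l.entropy}(2),
$$
(h(\mu'_e)-\log q)^+\le-\int\log g_\lambda(x_0)\,d\mu'_e-\log q .
$$
Integrating gives $\Gamma(\mu')\le\cH(\lambda)-\log q$, and Theorem~\ref{t.generic}(1) gives the upper bound. \qed

\subsection{Proof of Corollary~\ref{c.arcs}}

If $\xi\in\cZ(J)$ and $\mu\in V(\xi)$, then $\mu(x_0\in\overline J)=1$. Hence $\Gamma(\mu)\le(h(J)-\log q)^+$, and Theorem~\ref{t.generic}(1) gives the upper bound.

Conversely, let $\mu$ be ergodic with $\mu(x_0\in\overline J)=1$ and $h(\mu)>\log q$. By Lemma~\ref{l.entropy}(3), $x_0$ lies almost surely in the interior of $J$. Thus $G(\mu)\subset\cZ(J)$, and Theorem~\ref{t.generic}(2) gives the lower bound.

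If $|J|\le j/p$ for an integer $j\ge q$, the interior of $J$ contains at most $j$ points of each set $\{x+i/p:0\le i<p\}$. By Lemma~\ref{l.entropy}(1), a measure $\mu$ as above has $h(\mu)\le\log j$. So $h(J)\le\log j$. This proves (1) and the upper bound in (2). The lower bound in (2), and item (3), follow from Proposition~\ref{p.arcs} below. \qed

\section*{Appendix A: Entropy of the orbits confined to an arc}

Here we bound $h(J)$ from below by counting backward orbits.

\begin{mainproposition}\label{p.arcs}
Let $J\subset\T$ be a closed arc. If $|J|\ge j/p$ for an integer $j\ge1$, then $h(J)\ge\log j$. If $p<q^2$ and $|J|>q/p$, then $h(J)>\log q$.
\end{mainproposition}

\begin{proof}
Call a point of $S^{-n}(x)$ \emph{admissible} if its first $n$ coordinates lie in $J$. Two points of $S^{-n}(x)$ differ by a non-zero multiple of $1/p$ in the last coordinate where they differ. So the admissible points form an $(n,1/(3p))$-separated set. By (F3) and the ergodic decomposition, $h(J)$ is at least the exponential growth rate of their number.

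If $|J|\ge j/p$, every point has at least $j$ admissible preimages under $S$. This gives the first assertion.

For the second one we may assume that $J=[\beta/p,(\beta+q+\eta)/p]$ with $0<\eta<1$. The preimages of $x$ under $S$ have first coordinate $u/p$, where $u\in\R$ is congruent to $z=qx_0$ modulo one. The $q$ values $u\in[\beta,\beta+q)$ give admissible preimages, which we call \emph{standard}. For these, the new value of $z$ is $u/\al\md1$. There is one more admissible preimage when $z$ lies in the arc $(\beta,\beta+\eta)$.

Let $K_m\subset\T$ be the set of values of $z$ reached from $x$ by $m$ standard steps, and let $\omega_m\le1$ be the length of the largest gap of $K_m$. The lifts of the points of $K_m$ to $[\beta,\beta+q)$ have consecutive gaps at most $\omega_m$, and they span an interval of length at least $q-\omega_m$. After division by $\al$, their gaps are at most $\omega_m/\al$. They then span an interval of length at least $(q-\omega_m)/\al>1-\omega_m/\al$, because $q^2>p$. Hence $\omega_{m+1}\le\omega_m/\al$.

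Fix $m$ with $\al^{-m}<\eta$. Then $K_m$ meets the arc $(\beta,\beta+\eta)$ for every $x$. So every point has at least $q^{m+1}+1$ admissible preimages under $S^{m+1}$. Iterating, we obtain
$$
h(J)\ge\frac{\log(q^{m+1}+1)}{m+1}>\log q .\qedhere
$$
\end{proof}

\end{document}
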